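# A short proof of the classification of spectrum and commutativity preservers with constrained spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu classified the continuous maps preserving spectrum and commutativity on the normal, the diagonalizable and all $n\times n$ matrices with spectra in a sufficiently connected set $X\subseteq\mathbb C$. We give a short, self-contained proof, with no projective geometry and no Coxeter combinatorics. The exotic preserver appears because the two linear factors of a quadratic form can be exchanged. One hypothesis of the original theorem turns out to be unnecessary, and the hypothesis we use is sharp for connected $X$.

## 1. Statement and background

Fix $n\ge3$ and a nonempty set $X\subseteq\mathbb C$, and write $M_n=M_n(\mathbb C)$. Let $N(X)\subseteq D(X)\subseteq M(X)$ be the sets of normal, diagonalizable and arbitrary matrices in $M_n$ with spectrum in $X$.

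A *preserver* on one of these sets is a continuous map into $M_n$ that preserves the spectrum, as a set, and sends commuting pairs to commuting pairs. The *standard maps* are $A\mapsto TAT^{-1}$ and $A\mapsto TA^\top T^{-1}$, with $T\in GL_n(\mathbb C)$. They form a group and preserve $\operatorname{tr}(AB)$.

Let $\mathcal I$ be the set of rank-one idempotents in $M_n$, and $\mathcal P\subset\mathcal I$ the set of Hermitian ones. A *frame* is a tuple $P=(p_1,\dots,p_n)\in\mathcal I^n$ with $p_ip_j=0$ for $i\ne j$, so that $\sum p_i=I$. It is *Hermitian* if it lies in $\mathcal P^n$. For $x\in X^n$ put $x\cdot P=\sum x_ip_i$. These matrices make up $D(X)$, and those with $P$ Hermitian make up $N(X)$.

A function $f:X\to\mathbb C$ acts on $D(X)$ by $f(x\cdot P)=\sum f(x_i)p_i$. Equivalently, $f(A)=r(A)$ for any polynomial $r$ that agrees with $f$ on the spectrum of $A$. With $c(z)=\bar z$, the *exotic map* is
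$$\Phi(A)=c(A)^*,\qquad\text{that is,}\qquad \Phi(x\cdot P)=\sum x_ip_i^*.$$
This is the map $SNS^{-1}\mapsto S^{-1}NS$ ($S$ positive definite, $N$ normal) of [1, 5]. It is an involution normalizing the group of standard maps, so it does not matter on which side we compose them with it.

Let $C^k(X)\subseteq X^k$ be the set of tuples with distinct entries. The divided differences of $f$ are the symmetric functions on $C^{k+1}(X)$ given by $\Delta^0f=f$ and
$$\Delta^kf(x_0,\dots,x_k)=\frac{\Delta^{k-1}f(x_1,\dots,x_k)-\Delta^{k-1}f(x_0,\dots,x_{k-1})}{x_k-x_0}.$$
We consider two conditions on $f$:

- **(B)** $\Delta^{n-1}f$ is bounded near $(z,\dots,z)$ for every $z\in X$.
- **(C)** $\Delta^{n-1}f$ has a finite limit at $(z,\dots,z)$ for every $z\in X$.

The group $S_n$ acts on tuples and frames on the right by $(x\sigma)_i=x_{\sigma(i)}$, and $(x\sigma)\cdot(P\sigma)=x\cdot P$. Call $F:X^n\to X^n$ *rearranging* if it is continuous and $F(x)$ always has the same set of entries as $x$. In that case
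$$F(x)=x\pi_x\ \text{ on } C^n(X),\quad\text{with }\pi_x\in S_n\text{ locally constant in }x. \tag{1}$$
A *sorting* is a rearranging map with $F(x\sigma)=F(x)$ for all $x$ and $\sigma$. Increasing rearrangement on $\mathbb R^n$ is an example.

**Theorem.** *Suppose that $X$ is connected and $X^n$ has no sorting.*

1. *The preservers on $N(X)$ are exactly the standard maps.*
2. *If $c$ satisfies (B) on $X$, the preservers on $D(X)$ are exactly the maps $L$ and $L\circ\Phi$ with $L$ standard. Otherwise they are exactly the standard maps.*
3. *If $c$ satisfies (C) on $X$, then $\Phi$ has a unique continuous extension $\tilde\Phi$ to $M(X)$, and the preservers on $M(X)$ are exactly the maps $L$ and $L\circ\tilde\Phi$ with $L$ standard. Otherwise they are exactly the standard maps.*

### Previous results

Šemrl [12] proved that preservers on $M_n$ are standard, and Petek [11] treated Hermitian matrices. Chirvasitu, Gogić and Tomašević [5] treated normal, unitary and invertible matrices, among others, and found $\Phi$. Spectra on curves were studied in [4].

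The most general result is due to Chirvasitu [1, Theorems 1.3, 1.8, 1.9]. It gives conclusions 1–3 when:

- $X$ is perfect, meaning that it has no isolated points;
- $S_n$ acts transitively but not freely on the components of $C^n(X)$;
- a collision graph attached to each component contains an $n$-cycle.

Theorem A of [1] is the special case where $X$ is perfect and $C^n(X)$ is connected.

*The first two of these hypotheses already imply ours.* Suppose $X$ splits into nonempty open sets $U$ and $U'$. Both are infinite, so the number of entries in $U$ is a nonconstant, locally constant, symmetric function on $C^n(X)$. This contradicts transitivity. Next, suppose $F$ is a sorting and $x,x\sigma$ lie in the same component. Then (1) gives $x\sigma\pi_x=F(x\sigma)=F(x)=x\pi_x$, so $\sigma=1$. The action would therefore be free. Thus our theorem contains all four theorems of [1].

### What is new

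The proof in [1], the only one I know of, rests on four imported results. We replace each with a short direct argument.

| Imported in [1] | Replacement |
|---|---|
| Classification of Coxeter–Lipschitz self-maps of $S_n$ [2] | A homomorphism $S_n\to S_n$ and a clopen set (§2) |
| Rigidity of orthogonal frames [3], via lattice rigidity and the fundamental theorem of projective geometry | One average, Cauchy's equation and matrix units (§3) |
| Rigidity of general frames up to "eversion" [3] | Factoring one quadratic form (§4) |
| Niemiec's continuity criteria [8] | Newton's formula on each cluster of eigenvalues (§5) |

The main new step is §4. The removal of the graph hypothesis and the sharp condition on $X$ are also new.

Several ideas are borrowed. The homomorphism in §2 appears for arcs in [4]. Lemma 2 is the continuous complex case of Gleason's theorem [6], and our proof replaces the zonal harmonics of [7] by Cauchy's equation. Gleason's theorem was used to prove Wigner-type theorems in [10, 13]. The matrix-unit computation in Lemma 3 is classical. Lemma 5 is due to Niemiec [8], and its test matrix goes back to Opitz [9]. All of these steps are proved below from textbook facts.

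From now on $X$ is as in the theorem. A singleton has a sorting, so $X$ has more than one point and, being connected, is perfect. Hence $C^n(X)$ is dense in $X^n$. Call a matrix *simple* if it has $n$ distinct eigenvalues. Triangularizing and perturbing the diagonal shows that the simple matrices of $M(X)$ are dense in $M(X)$.

## 2. From preservers to frame maps

A *frame map* on $\mathcal P$ (or on $\mathcal I$) is a continuous map from that set to $\mathcal I$ which sends Hermitian frames (respectively all frames) to frames.

**Lemma 1.** *Let $\phi$ be a preserver on $N(X)$ or on $D(X)$. There is a frame map $\psi$, on $\mathcal P$ or on $\mathcal I$ respectively, such that*
$$\phi(x\cdot P)=\sum x_i\psi(p_i)$$
*for all $x\in X^n$ and all frames $P$ with entries in the domain of $\psi$.*

*Proof.* Let $P$ range over the Hermitian frames in the first case and over all frames in the second. This space is connected, being a continuous image of $U(n)$ or $GL_n(\mathbb C)$.

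*Step 1: a homomorphism.* For $a\in C^n(X)$, the matrix $B=\phi(a\cdot P)$ equals $a\cdot Q_a(P)$ for a unique frame $Q_a(P)$. Its entries $q_i=\prod_{j\ne i}(B-a_j)/(a_i-a_j)$ are continuous in $P$.

Fix $a$. For $x\in X^n$, the matrix $\phi(x\cdot P)$ commutes with the simple matrix $B$, so it is a linear combination of the $q_i$. The coefficients $\operatorname{tr}(\phi(x\cdot P)q_i)$ are continuous in $(x,P)$ and form the set $\{x_1,\dots,x_n\}$. By connectedness they do not depend on $P$. Thus
$$\phi(x\cdot P)=F(x)\cdot Q_a(P) \tag{2}$$
for a rearranging map $F$. For $b\in C^n(X)$ and $\sigma\in S_n$, apply (2) to $b\cdot(P\sigma)=(b\sigma^{-1})\cdot P$. This shows that $Q_b(P\sigma)$ is obtained from $Q_a(P)$ by a permutation independent of $P$.

In particular $Q_a(P\sigma)=Q_a(P)\rho(\sigma)$ for a map $\rho:S_n\to S_n$. Applying this identity twice shows that $\rho$ is a homomorphism. Applying (2) to $(x\sigma)\cdot(P\sigma)=x\cdot P$ gives
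$$F(x\sigma)=F(x)\rho(\sigma). \tag{3}$$
Since $F$ is not a sorting, $\rho$ is nontrivial. The transpositions are conjugate and generate $S_n$, so none of them lies in $\ker\rho$.

*Step 2: $\rho$ is the identity.* Join $i$ and $j$ by an edge if $\rho$ fixes the transposition $(i\,j)$. It suffices to show that this graph is connected, since its edges then generate $S_n$.

Let $a^i(t)$ be $a$ with its $i$th entry replaced by $t$, and put
$$U_i=\{t\in X:\ a^i(t)\in C^n(X),\ F(a^i(t))=a^i(t)\}.$$
This set is open in $X$ by (1). It contains $a_i$, because $F(a)=a$, and it contains no other $a_j$.

Suppose $t\in X\setminus U_i$ lies in the closure of $U_i$. Then $F$ fixes $x=a^i(t)$, so $t=a_j$ for some $j\ne i$. The stabilizer of $x$ is $\{1,\tau\}$ with $\tau=(i\,j)$, and (3) gives $x=x\rho(\tau)$. As $\rho(\tau)\ne1$, we get $\rho(\tau)=\tau$. So $j$ is joined to $i$, and $t\in U_j$.

Consequently, if $\Gamma$ is a component of the graph, the nonempty set $\bigcup_{i\in\Gamma}U_i$ is open and closed in $X$. It therefore contains every $a_j$, and $\Gamma$ contains every $j$.

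*Step 3: conclusion.* We now have $Q_a(P\sigma)=Q_a(P)\sigma$ for every $a\in C^n(X)$. By Step 1, $Q_b(P)=Q_a(P)\pi$ with $\pi$ independent of $P$. Replacing $P$ by $P\sigma$ gives $\pi\sigma=\sigma\pi$ for all $\sigma$, so $\pi=1$ because $n\ge3$.

Thus $Q=Q_a$ does not depend on $a$, and by density $\phi(x\cdot P)=x\cdot Q(P)$ for all $x\in X^n$. Fix $s\ne t$ in $X$, and let $x$ have $i$th entry $s$ and all other entries $t$. We obtain $Q(P)_i=\psi(p_i)$, where
$$\psi(p)=\frac{\phi\big(sp+t(I-p)\big)-tI}{s-t}.\qquad\blacksquare$$

## 3. Frame maps on $\mathcal P$

**Lemma 2.** *Let $g:\mathcal P\to\mathbb C$ be continuous, with $\sum g(p_i)$ the same for all Hermitian frames. Then $g$ is the restriction of a linear functional on $M_n$.*

*Proof.* Let $V$ be the space of such restrictions. It is finite-dimensional and unitarily invariant, it contains the constants, and its members satisfy the hypothesis. Give $\mathcal P$ its unitarily invariant probability measure. After subtracting an element of $V$, we may assume $g\perp V$ in $L^2(\mathcal P)$. We show that $g(e)=0$ for each $e=uu^*\in\mathcal P$.

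Let $K\cong U(1)\times U(n-1)$ be the group of unitaries commuting with $e$, and average over its Haar probability measure:
$$\tilde g(p)=\int_K g(kpk^*)\,dk.$$
Then $\tilde g$ satisfies the hypothesis, $\tilde g\perp V$, and $\tilde g(e)=g(e)$.

Fix a unit vector $w\perp u$. The group $K$ moves any unit vector $v$ to $\sqrt t\,u+\sqrt{1-t}\,w$, where $t=|u^*v|^2$. Hence $\tilde g(p)=h(\operatorname{tr}(ep))$ for a continuous function $h$ on $[0,1]$.

If $t_i\ge0$ and $\sum t_i=1$, then $u$ has coordinates $\sqrt{t_i}$ in some orthonormal basis. So $\sum h(t_i)$ is the same for all such tuples. Comparing $(s,t,1-s-t,0,\dots,0)$ with $(s+t,0,1-s-t,0,\dots,0)$ gives
$$h(s)+h(t)=h(s+t)+h(0)\qquad(s,t\ge0,\ s+t\le1).$$
This is Cauchy's equation for $h-h(0)$, so the continuous function $h$ is affine. Therefore $\tilde g\in V$. Since also $\tilde g\perp V$, we get $\tilde g=0$ and $g(e)=0$. $\blacksquare$

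**Lemma 3.** *Every frame map $\psi$ on $\mathcal P$ is the restriction of a standard map.*

*Proof.* Since $\sum\psi(p_i)=I$, Lemma 2 applies to each matrix entry of $\psi$. So $\psi$ extends to a linear map $L:M_n\to M_n$. By the spectral theorem, $L(A^2)=L(A)^2$ for Hermitian $A$. By polarization and linearity, $L$ preserves the product $A\circ B=AB+BA$ on $M_n$.

We compose $L$ with standard maps until it fixes every matrix unit $E_{ij}$. The $L(E_{ii})$ form a frame, so after a conjugation $L(E_{ii})=E_{ii}$. For $i\ne j$, the relations
$$E_{ii}\circ E_{ij}=E_{jj}\circ E_{ij}=E_{ij},\qquad E_{ij}^2=0,\qquad E_{ij}\circ E_{ji}=E_{ii}+E_{jj}$$
show in turn that $L(E_{ij})$ lies in the span of $E_{ij}$ and $E_{ji}$, is a multiple of one of them, and is nonzero.

After transposing if necessary, $L(E_{12})\in\mathbb CE_{12}$. For $j\ge3$ we have $E_{12}\circ E_{1j}=0\ne E_{12}\circ E_{j1}$, so $L(E_{1j})\in\mathbb CE_{1j}$. After a diagonal conjugation, $L$ fixes all $E_{1j}$. By the last displayed relation it fixes all $E_{j1}$. It then fixes $E_{ij}=E_{i1}\circ E_{1j}$ for distinct $i,j\ge2$. $\blacksquare$

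## 4. Frame maps on $\mathcal I$

**Lemma 4.** *Every frame map $\psi$ on $\mathcal I$ has the form $p\mapsto L(p)$ or $p\mapsto L(p^*)$, with $L$ standard.*

*Proof.* We first show that, for $p,q\in\mathcal I$,
$$\operatorname{tr}(pq)\in(0,1)\quad\Longrightarrow\quad\operatorname{tr}\big(\psi(p)\psi(q)\big)=\operatorname{tr}(pq). \tag{4}$$
Write $p=v\xi$ and $q=w\eta$, with columns $v,w$ and rows $\xi,\eta$ satisfying $\xi v=\eta w=1$. Since $\operatorname{tr}(pq)=(\xi w)(\eta v)$, we can rescale $w$ and $\eta$ so that $\xi w=\eta v=r\in(0,1)$.

The matrix $G=\begin{pmatrix}1&r\\ r&1\end{pmatrix}$ is positive definite. In particular it is invertible, so $v,w$ are independent and
$$\mathbb C^n=\operatorname{span}(v,w)\oplus(\ker\xi\cap\ker\eta).$$
Choose an inner product for which these summands are orthogonal and $v,w$ have Gram matrix $G$. Then $\xi=\langle\,\cdot\,,v\rangle$ and $\eta=\langle\,\cdot\,,w\rangle$, so $p$ and $q$ are orthogonal projections for it. Thus $p,q\in T\mathcal PT^{-1}$ for some invertible $T$. By Lemma 3, the frame map $e\mapsto\psi(TeT^{-1})$ on $\mathcal P$ is standard, and (4) follows.

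By Lemma 3 again, after composing $\psi$ with a standard map we may assume that it fixes $\mathcal P$ pointwise. Let $p\in\mathcal I$. In a suitable orthonormal basis, $p=E_{11}+\alpha E_{12}$ with $\alpha\ge0$. Work in that basis, and apply (4) to $q=uu^\top/u^\top u\in\mathcal P$ for nonzero $u\in\mathbb R^n$. This gives
$$u^\top\psi(p)\,u=u^\top p\,u\qquad\text{whenever }0<u^\top p\,u<u^\top u.$$
These $u$ form an open subset of $\mathbb R^n$ containing $(1,0,1,0,\dots,0)$, so the equality is an identity of polynomials in $u$. Writing the rank-one matrices as $\psi(p)=ab^\top$ and $p=yz^\top$, it reads
$$(a^\top u)(b^\top u)=(y^\top u)(z^\top u).$$
By unique factorization in $\mathbb C[u_1,\dots,u_n]$, the pair $(a,b)$ equals $(\lambda y,z/\lambda)$ or $(\lambda z,y/\lambda)$ for some $\lambda\neq0$. Hence $\psi(p)=p$ or $\psi(p)=p^\top=p^*$.

The two alternatives agree on $\mathcal P$. They partition $\mathcal I\setminus\mathcal P$ into two relatively closed sets. But $\mathcal I\setminus\mathcal P$ is connected, being the image of $U(n)\times(0,\infty)$ under $(k,\alpha)\mapsto k(E_{11}+\alpha E_{12})k^*$. So one alternative holds everywhere. $\blacksquare$

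## 5. Continuity of the functional calculus

**Lemma 5.** *Let $f:X\to\mathbb C$ be continuous. The map $A\mapsto f(A)$ is continuous on $D(X)$ if and only if (B) holds. It extends continuously to $M(X)$ if and only if (C) holds, and then the value of the extension at each $A$ is a polynomial in $A$.*

*Proof.* We use Newton's formula for the polynomial interpolating $f$ at $x\in C^m(X)$:
$$r_x(t)=\sum_{k=0}^{m-1}\Delta^kf(x_1,\dots,x_{k+1})\prod_{j=1}^k(t-x_j).$$

*Necessity.* For $x\in C^n(X)$ and $\varepsilon>0$, let $J=\operatorname{diag}(x)+\varepsilon\sum_{i<n}E_{i,i+1}\in D(X)$. The $(1,n)$ entry of $J^k$ is $0$ for $k<n-1$ and $\varepsilon^{n-1}$ for $k=n-1$. Since $f(J)=r_x(J)$,
$$f(J)_{1n}=\varepsilon^{n-1}\Delta^{n-1}f(x).$$
If $A\mapsto f(A)$ is continuous at $zI$, it is bounded near $zI$, and fixing a small $\varepsilon$ gives (B) at $z$. If it extends continuously to $M(X)$, taking $\varepsilon=1$ and $x\to(z,\dots,z)$ gives (C).

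*Sufficiency.* Assume (B), which also follows from (C). Suppose $k\ge1$ and $|\Delta^kf|\le\kappa$ near $(z,\dots,z)$. For small $\delta$, consider the tuples in $C^k(X)$ with entries within $\delta$ of $z$. Replacing one entry by another such point changes $\Delta^{k-1}f$ by at most $2\kappa\delta$. Any two of these tuples are linked by $2k$ replacements, through a third tuple disjoint from both, which exists because $X$ is perfect.

So $\Delta^{k-1}f$ varies by at most $4k\kappa\delta$ on these tuples, and has a limit at $(z,\dots,z)$ by Cauchy's criterion. By downward induction, $\Delta^kf$ has a limit $d_k(z)$ there for each $k\le n-2$, with $d_0=f$. Under (C) this also holds for $k=n-1$.

Fix $A\in M(X)$ and choose disjoint closed discs centred at its distinct eigenvalues $z$. For $B$ near $A$, let
$$R_z(B)=\frac1{2\pi i}\oint(\zeta-B)^{-1}d\zeta$$
be the spectral idempotent for the disc about $z$. It is continuous in $B$.

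Let $B\in M(X)$ be simple and near $A$. List its eigenvalues in that disc as $x^z\in C^{m(z)}(X)$, where $m(z)$ is the algebraic multiplicity of $z$ for $A$. Then
$$f(B)=\sum_z r_{x^z}(B)R_z(B)=\sum_z\sum_{k<m(z)}\Delta^kf(x^z_1,\dots,x^z_{k+1})\Big[R_z(B)\prod_{j=1}^k(B-x^z_j)\Big].$$
As $B\to A$, each $x^z_j$ tends to $z$, and the bracket tends to $R_z(A)(A-z)^k$.

- If $A\in D(X)$, the brackets with $k\ge1$ tend to $0$ and their coefficients stay bounded. Hence $f(B)\to\sum_zf(z)R_z(A)=f(A)$.
- If (C) holds, then for every $A\in M(X)$ we have $f(B)\to\sum_z\sum_{k<m(z)}d_k(z)R_z(A)(A-z)^k$. This is a polynomial in $A$, since each $R_z(A)$ is.

If a function on a dense subset of a metric space has a limit at every point of the space, those limits form a continuous function. Applying this to the simple matrices in $D(X)$ and in $M(X)$ finishes the proof. $\blacksquare$

## 6. Proof of the theorem

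Standard maps are preservers, and Lemmas 1 and 3 show that there are no others on $N(X)$. This proves part 1.

Let $\phi$ be a preserver on $D(X)$ or $M(X)$. By Lemmas 1 and 4, its restriction to $D(X)$ is $L$ or $L\circ\Phi$ with $L$ standard. This restriction determines $\phi$, by density. Since $\Phi(A)=c(A)^*$, Lemma 5 shows that $L\circ\Phi$ is continuous on $D(X)$ exactly when $c$ satisfies (B). It also shows that $L\circ\Phi$ extends continuously to $M(X)$ exactly when $c$ satisfies (C).

It remains to check that $\Phi$ and $\tilde\Phi$ are preservers in these respective cases. Their value at $A$ is the adjoint of a polynomial in $A$, so they preserve commutativity. The map $\Phi$ preserves characteristic polynomials because $(p_i^*)$ is a frame whenever $(p_i)$ is. By density and continuity, so does $\tilde\Phi$. This proves parts 2 and 3. $\blacksquare$

**Remark (sharpness).** Suppose $X$ has at least two points and $X^n$ has a sorting $F$. Let $\lambda(A)$ list the eigenvalues of $A$ with multiplicity, in any order. As in Petek's example [11] for $X=\mathbb R$, the map $A\mapsto\operatorname{diag}F(\lambda(A))$ is a preserver on all three domains. It is not injective on $N(X)$, whereas every map in the theorem is. So for connected $X$ with more than one point, each of conclusions 1–3 is equivalent to the absence of a sorting.
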